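\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}

\title{Asymptotic expansions for the current of the\\ symmetric exclusion process on a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the current $Q_t$ flowing from a reservoir into the symmetric simple exclusion process on a half-line. For all densities, boundary rates and times, the square of $\E[e^{\lambda Q_t}]$ is shown to be a Fredholm determinant on the time interval $[0,t]$. Reading its traces as loops of a random walk, after Kac and FitzGerald, Tribe and Zaboronski, we expand $\log\E[e^{\lambda Q_t}]$ to all orders in $t^{-1/2}$ for every real $\lambda$ and evaluate the first two coefficients. The first confirms the large deviation formula predicted in 2024 from macroscopic fluctuation theory. The second gives large deviation probabilities up to a factor $1+o(1)$. We also find the large deviation function for a slow boundary, and the sharp asymptotics of the probability that a site of the exclusion process on $\Z$ stays empty up to time $t$.
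\end{abstract}

\tableofcontents

\section{Introduction}

This paper proves, and refines to all orders, a formula for the symmetric simple exclusion process (SSEP) on a half-line that was put forward by Grabsch, Moriya, Mallick, Sasamoto and B\'enichou \cite{GMMSB} and by Sharma, Saha, Jangid and Sadhu \cite{SSJS}. Start the process on $\{1,2,\dots\}$ from the product measure of density $\rho_1$ and attach site $1$ to a reservoir of density $\rho_0$. Let $Q_t$ be the net number of particles that have entered by time $t$, and put
\begin{equation}\label{omega}
\omega=\omega(\lambda)=(1-\rho_0+\rho_0e^{\lambda})(1-\rho_1+\rho_1e^{-\lambda})-1\in(-1,\infty).
\end{equation}
The prediction is that
\begin{equation}\label{pred}
\lim_{t\to\infty}\frac{\log\E[e^{\lambda Q_t}]}{\sqrt t}
=\frac1{2\pi}\int_\R\log\big(1+4\omega(1+\omega)e^{-k^2}\big)\,dk
\end{equation}
for $\omega\ge-\frac12$, with the right side continued analytically for $\omega<-\frac12$. Both derivations use macroscopic fluctuation theory at a physical level of rigour, and we know of no earlier proof.

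\paragraph*{Background}
There are three standard settings for current fluctuations in the SSEP. A segment between two reservoirs was treated by Derrida, Dou\c cot and Roche \cite{DDR}, who found that the answer depends on the single variable $\omega$. The whole line was solved by Derrida and Gerschenfeld \cite{DG}, and Imamura, Mallick and Sasamoto \cite{IMS} gave a Fredholm determinant for it at finite times. The half-line combines the difficulties of both. As on the line, the problem is not stationary. As on the segment, the number of particles is not conserved.

\paragraph*{Approach to the proofs}
With $p=-\omega$, the coupling in \eqref{pred} is $-4p(1-p)$. The same combination governs the gap probabilities of thinned coalescing Brownian motions \cite{DZ}. FitzGerald, Tribe and Zaboronski \cite{FTZ} obtained the asymptotics of these probabilities in two steps. They first reduce the square of a Pfaffian, as Tracy and Widom did \cite{TW96}, to a scalar determinant with coupling $4p(1-p)$ and a finite rank correction. They then follow Kac \cite{Kac} in writing the logarithm of the determinant as a sum over random walk loops confined to an interval.

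We carry this scheme over to exclusion. The Pfaffian comes from a discrete time version of the process. After the reduction, the walk that appears moves along the \emph{time axis} of the particle system. Its main step is that of the squared modulus of a planar Gaussian walk. In the coordinate $\sqrt u$ it is therefore nearly a Gaussian walk confined to $[0,\sqrt t]$, which accounts for both the speed $\sqrt t$ and the factor $e^{-k^2}$.

The loop series converges only for small $\omega$. In \cite{FTZ} the cases $p=\frac12$ and $p>\frac12$ need separate arguments for a homogeneous walk. Our walk is not homogeneous, and we also need large positive $\omega$, so we argue differently. By a theorem of Borcea, Br\"and\'en and Liggett \cite{BBL}, the generating function has no zeros outside $(-\infty,-1]$. We show that this forces an expansion \emph{to all orders} near $\omega=0$ to hold in the whole slit plane.

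\paragraph*{Application examples}
We obtain the large deviation principle for $Q_t/\sqrt t$, together with the prefactor in $\Pp[Q_t=k]$. If the reservoir acts at a rate of order $t^{-1/2}$, the slow boundary scaling of \cite{BMNS}, then \eqref{pred} is replaced by a one-parameter family of limits, which we compute. A further application concerns the stationary SSEP on $\Z$. Arratia \cite{Arratia} showed in 1985 that the probability of a site staying empty up to time $t$ has logarithm of order $-\sqrt t$. We determine this probability up to a factor $1+O(t^{-1/2})$ at every density. At density $\frac12$ it is asymptotic to a constant times $\exp(-\zeta(3/2)\sqrt{t/\pi})$.

\paragraph*{Literature review}
Low order cumulants on the half-line, and expansions at low density, are found in \cite{SS,Krap,MVK,SaSa}. The exponent for an empty site is predicted in \cite{GMMSB}. Tracy and Widom \cite{TW13} derived formulae for transition probabilities with an open boundary. On $\Z$, large deviation principles with variational rate functions are due to Landim \cite{Landim} for occupation times and to Sethuraman and Varadhan \cite{SV} for the current. For \emph{asymmetric} exclusion on a half-line, Pfaffian formulae and Tracy--Widom type limits were obtained in \cite{BBCW,He}. Proposition~\ref{p:pf} below is a rational relative of the six-vertex Pfaffians in \cite{Kup,BFK,GGMW}, and it is proved by the same Izergin--Korepin interpolation. The use of \cite{BBL} to write exclusion currents as sums of independent Bernoulli variables goes back to Liggett \cite{Lig}. We have not seen the constant term of Theorem~\ref{t:main} or the limit in Theorem~\ref{t:slow} predicted before.

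\paragraph*{Paper organisation}
Section~\ref{s:res} states the results and Section~\ref{s:app} gives the applications. Sections~\ref{s:exact}, \ref{s:main} and \ref{s:slow} prove the three theorems. Three technical lemmas are proved in Section~\ref{s:further}.

\section{Statement of results}\label{s:res}

\subsection{Background}

A configuration is an element of $\{0,1\}^{\{1,2,\dots\}}$. For each $j\ge1$ the values at $j$ and $j+1$ are exchanged at rate $1$. At rate $\gamma>0$ the value at site $1$ is replaced by a fresh Bernoulli$(\rho_0)$ variable. Thus particles enter at rate $\gamma\rho_0$ and leave at rate $\gamma(1-\rho_0)$, which covers all choices of boundary rates. The initial values are independent Bernoulli$(\rho_1)$ variables.

Let $N_t$ be the number of initial variables that have been discarded by time $t$. It equals the number of fresh variables then present, and it depends only on the clocks. Given $N_t$, the current $Q_t$ is the difference of independent Binomial$(N_t,\rho_0)$ and Binomial$(N_t,\rho_1)$ variables. Hence
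\begin{equation}\label{F}
\E[e^{\lambda Q_t}]=F_t(\omega(\lambda)),\qquad\text{where}\quad F_t(\omega)=\E[(1+\omega)^{N_t}].
\end{equation}
Note that $N_t$ is the number of particles at time $t$ when $\rho_0=1$ and $\rho_1=0$. Throughout we write
\[
a=1/\gamma,\qquad s=1+2\omega,\qquad \beta=4\omega(1+\omega)=s^2-1,\qquad \Omega=\C\setminus(-\infty,-1].
\]
We show in Lemma~\ref{l:zeros} that $F_t$ has no zeros in $\Omega$. By $\log F_t$ we mean the branch that vanishes at $0$.

\subsection{An exact formula}

Let $G(u,v)=e^{-u-v}I_0(2\sqrt{uv})$ for $u,v\ge0$, where $I_0$ is the modified Bessel function, and let $G=0$ otherwise. Then $G(u,\cdot)$ is the density of $|\sqrt u+\mathcal Z|^2$ for a standard complex Gaussian $\mathcal Z$. With $\cE,\cE'$ independent exponential variables of rate $\gamma$, define
\begin{equation}\label{T}
T(u,v)=\frac\gamma2\,\E[G(u,v-\cE')]+\Big(1-\frac\gamma2\Big)\E[G(u-\cE,v-\cE')],\qquad h(u)=\sqrt\gamma\,e^{-\gamma u}.
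\end{equation}
We write $\Det_{[0,t]}$ for the Fredholm determinant on $L^2[0,t]$, and $h\otimes h$ for the kernel $h(u)h(v)$.

\begin{theorem}\label{t:exact}
For all $\gamma,t>0$ and $\omega\in\C$,
\[
F_t(\omega)^2=\Det_{[0,t]}(I+X),\qquad\text{where}\quad X=4\omega(1+\omega)\,T+2\omega\,h\otimes h.
\]
\end{theorem}

\subsection{Asymptotics: fixed boundary rate}

\begin{theorem}\label{t:main}
Fix $\gamma>0$. There are analytic functions $\mu,\kappa_0,\kappa_1,\dots$ on $\Omega$ such that, for every $N\ge1$,
\[
\log F_t(\omega)=\mu(\omega)\sqrt t+\sum_{j=0}^{N-1}\kappa_j(\omega)\,t^{-j/2}+O(t^{-N/2})\quad\text{as }t\to\infty,
\]
locally uniformly in $\Omega$. On the real axis:
\begin{enumerate}
\item[(i)] for $\omega\ge-\frac12$,
\[
\mu(\omega)=\frac1{2\pi}\int_\R\log(1+\beta e^{-k^2})\,dk;
\]
\item[(ii)] for $-1<\omega<-\frac12$,
\[
\mu(\omega)=\frac1{2\pi}\int_\R\log(1+\beta e^{-k^2})\,dk-2\sqrt{-\log(-\beta)};
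\]
\item[(iii)] for all $\omega>-1$,
\[
\kappa_0(\omega)=-\frac1\gamma\log(1+\omega)+\int_0^\omega\frac{1+v(1+v)\mu'(v)^2}{2(1+2v)}\,dv,
\]
where the singularity of the integrand at $v=-\frac12$ is removable.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} The expansion may be differentiated in $\omega$, so it applies to every cumulant. For example,
\[
\E[N_t]=2\sqrt{\frac t\pi}+\frac12-\frac1\gamma+O(t^{-1/2}),\qquad
\Var N_t=(6-4\sqrt2)\sqrt{\frac t\pi}+\frac2\pi-\frac12+O(t^{-1/2}).
\]

\subsection{Asymptotics: slow boundary}

For $b\in(0,\infty]$ and $\omega>-1$ put
\begin{equation}\label{m}
m(b,\omega)=\frac1{2\pi}\int_\R\log\Big(1+\frac{\beta e^{-k^2}}{1+k^2/b^2}\Big)dk-2\vartheta\,\mathbf 1(\omega<-\tfrac12).
\end{equation}
Here, for $\omega<-\frac12$, the number $\vartheta$ is the unique solution in $(0,b)$ of $e^{-\vartheta^2}(1-\vartheta^2/b^2)=-\beta$. Parts (i) and (ii) above say that $\mu=m(\infty,\cdot)$.

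\begin{theorem}\label{t:slow}
Let $\gamma=\gamma_t\in(0,2]$ depend on the time horizon, with $\gamma_t\sqrt t\to g\in(0,\infty]$. Then $t^{-1/2}\log F_t$ converges locally uniformly in $\Omega$ to an analytic function $\mu_g$, and
\[
\mu_g(\omega)=\int_0^1m(gx,\omega)\,dx\qquad\text{for }\omega>-1.
\]
\end{theorem}

\section{Applications}\label{s:app}

\subsection{Large deviations of the current}

We exclude the trivial cases $\rho_0=\rho_1\in\{0,1\}$.

\begin{corollary}
Fix $\gamma>0$. Let $\Lambda(\lambda)=\mu(\omega(\lambda))$ and $\Lambda^*(x)=\sup_\lambda(\lambda x-\Lambda(\lambda))$.
\begin{enumerate}
\item[(i)] $Q_t/\sqrt t$ satisfies a large deviation principle with speed $\sqrt t$ and good rate function $\Lambda^*$. In the setting of Theorem~\ref{t:slow} the same holds with $\mu_g$ in place of $\mu$.
\item[(ii)] We have $\Lambda''>0$ on $\R$. If $k=\sqrt t\,\Lambda'(\lambda)$ is an integer and $\lambda$ stays bounded as $t\to\infty$, then
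\[
\Pp[Q_t=k]=\frac{e^{\kappa_0(\omega(\lambda))}}{\sqrt{2\pi\Lambda''(\lambda)}\;t^{1/4}}\;e^{-\sqrt t\,\Lambda^*(k/\sqrt t)}\,(1+o(1)).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The limit $\Lambda$ is finite and differentiable on $\R$, so (i) follows from \eqref{F} and the G\"artner--Ellis theorem.

For (ii), let $\E_\lambda$ and $\Var_\lambda$ refer to the law tilted by $e^{\lambda Q_t}$. By Lemma~\ref{l:zeros}, $\E[z^{Q_t}]$ is a locally uniform limit in $\C\setminus\{0\}$ of finite products of factors
\[
1-p+p(1-\rho_0+\rho_0z)(1-\rho_1+\rho_1/z),\qquad p\in[0,1].
\]
Each factor is $z^{-1}$ times a polynomial of degree at most two with non-negative coefficients and non-negative discriminant. Each product is therefore the generating function of a shifted sum of independent Bernoulli variables. Such sums satisfy the two inequalities below term by term, so in the limit
\[
|\E_\lambda[e^{i\theta Q_t}]|\le e^{-(1-\cos\theta)\Var_\lambda Q_t},\qquad \Var_\lambda Q_t\ge e^{-|\lambda|}\Var Q_t.
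\]
Theorem~\ref{t:main} gives $\Var_\lambda Q_t=\sqrt t\,\Lambda''(\lambda)+O(1)$ and
\[
\Lambda''(0)=\tfrac2{\sqrt\pi}\big(\rho_0(1-\rho_0)+\rho_1(1-\rho_1)+(3-2\sqrt2)(\rho_0-\rho_1)^2\big)>0.
\]
Hence $\Lambda''>0$. Now write
\[
\Pp[Q_t=k]=e^{-\lambda k}F_t(\omega(\lambda))\,\frac1{2\pi}\int_{-\pi}^\pi e^{-ik\theta}\,\E_\lambda[e^{i\theta Q_t}]\,d\theta.
\]
At $\theta=t^{-1/4}y$ the integrand is $e^{-\Lambda''(\lambda)y^2/2}+o(1)$, by Theorem~\ref{t:main} for complex $\omega$. The first inequality gives a Gaussian majorant, and (ii) follows.
\end{proof}

\subsection{The probability that a site stays empty}

\begin{corollary}
Let $(\eta_u)$ be the SSEP on $\Z$, with exchange rate $1$ on each bond, started from the product measure of density $\rho\in(0,1)$. Then
\[
\log\Pp[\eta_u(0)=0\ \ \forall u\le t]=2\mu(-\rho)\sqrt t-\log(1-\rho)-\int_{-\rho}^0\frac{1+v(1+v)\mu'(v)^2}{1+2v}\,dv+O(t^{-1/2}).
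\]
\end{corollary}

\begin{proof}
Suppose the origin is initially empty. Until it is first occupied, the two half-lines evolve as independent copies of our process with $\gamma=1$, $\rho_0=0$ and $\rho_1=\rho$. The origin stays empty exactly when neither copy loses a particle. The probability is therefore $(1-\rho)F_t(-\rho)^2$, and Theorem~\ref{t:main} applies.
\end{proof}

\noindent\textbf{Remark.} For small $\rho$, compare \eqref{small} below with \cite[Section 3.2]{FTZ}. Both terms agree with those for a gap of length $4\sqrt t$ in coalescing Brownian motions at time $1$, each particle being kept with probability $\rho$.

\section{The proof of Theorem \ref{t:exact}}\label{s:exact}

\subsection{A Pfaffian formula in discrete time}

We use operators acting on complex measures on $\{0,1\}^n$. Let $\tau_j$ exchange sites $j$ and $j+1$, and let $D$ set site $1$ to the value $1$. Then $J=2D-I$ satisfies $J^2=I$. Define
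\[
R_j(u)=\frac{I+u\tau_j}{1+u},\qquad K(x)=\frac{a+xJ}{a+x}=\frac{a-x}{a+x}\,I+\frac{2x}{a+x}\,D.
\]
Given $x=(x_1,\dots,x_n)$, the $m$th \emph{sweep} is
\[
S_m=K(x_m)\,R_1(x_m+x_{m-1})\,R_2(x_m+x_{m-2})\cdots R_{m-1}(x_m+x_1).
\]
Put $W(x)=S_n\cdots S_1$. Let $\delta_\emptyset$ be the unit mass at the empty configuration, and let $\Phi$ be the functional that integrates $(1+\omega)^{\text{number of particles}}$. Set
\[
Z_n(x)=\Phi\,W(x)\,\delta_\emptyset,\qquad Z_0=1.
\]
Note that $R_j(u)\delta_\emptyset=\delta_\emptyset$ and $\Phi R_j(u)=\Phi$. Direct calculation gives
\begin{equation}\label{Z2}
Z_1(x)=\frac{a+sx}{a+x},\qquad Z_2(x,y)=Z_1(x)Z_1(y)-\frac{\beta xy}{(x+a)(y+a)(1+x+y)}.
\end{equation}

\begin{proposition}\label{p:pf}
For even $n$,
\[
Z_n(x)=\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}\;\pf\Big(\frac{x_i-x_j}{x_i+x_j}\,Z_2(x_i,x_j):1\le i,j\le n\Big).
\]
\end{proposition}

\begin{proof}
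Let $\Delta_n=\prod_i(x_i+a)\prod_{i<j}(1+x_i+x_j)$. We claim that for all $n$, even or odd:
\begin{enumerate}
\item[(a)] $\Delta_nZ_n$ is a symmetric polynomial of degree at most $n$ in each variable;
\item[(b)] $Z_n(x_1,\dots,x_{n-1},0)=Z_{n-1}(x_1,\dots,x_{n-1})$;
\item[(c)] $Z_n(x_1,-x_1,x_3,\dots,x_n)=Z_{n-2}(x_3,\dots,x_n)$;
\item[(d)] $Z_n(cx)\to s^n$ as $c\to\infty$, for distinct positive $x_i$.
\end{enumerate}
These properties determine the sequence. Indeed, suppose two such sequences agree below $n$. By (a), (b) and (c), $\Delta_n$ times their difference at $n$ is a constant multiple of $\prod_ix_i\prod_{i<j}(x_i+x_j)$. By (d) the constant is zero.

In (a), only the symmetry needs an argument. Expanding the products, and using that $J$ commutes with $\tau_1J\tau_1$, one checks that $R_j(u)R_j(-u)=K(x)K(-x)=I$ and
\begin{align*}
R_j(v)R_{j+1}(u+v)R_j(u)&=R_{j+1}(u)R_j(u+v)R_{j+1}(v),\\
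R_1(x-y)K(x)R_1(x+y)K(y)&=K(y)R_1(x+y)K(x)R_1(x-y).
\end{align*}
These are the Yang--Baxter and reflection equations \cite{Cher}. Let $\sigma_0$ negate $x_1$, and let $\sigma_j$ exchange $x_j$ and $x_{j+1}$. Attach $K(x_1)$ to the move $x\mapsto\sigma_0x$ and $R_j(x_{j+1}-x_j)$ to the move $x\mapsto\sigma_jx$. To a sequence of moves attach the product, with later moves on the left. The identities above, with the commutation of operators on disjoint sites, are the Coxeter relations for signed permutations. So the product depends only on the starting point and on the signed permutation performed. Now $W(x)$ performs $x\mapsto(-x_n,\dots,-x_1)$, and therefore
\[
W(\sigma_ix)\,R_i(x_{i+1}-x_i)=R_{n-i}(x_{i+1}-x_i)\,W(x).
\]
Applying this to $\delta_\emptyset$ and then applying $\Phi$ proves the symmetry.

For (b), $K(0)=I$ and the rest of the last sweep is absorbed by $\Phi$. For (c), $S_2S_1=I$ when $x_2=-x_1$. By induction on $m\ge3$, the two rightmost factors of $S_m$ then act only on empty sites. Deleting them leaves the sweeps for $(x_3,\dots,x_n)$. For (d), $R_j\to\tau_j$ and $K\to J$, so in the limit $J$ acts once on each of $n$ empty sites. Each contributes $2(1+\omega)-1=s$.

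Let $\tilde Z_n$ be the right side of the proposition for even $n$. For odd $n$ let $\tilde Z_n(x)=\tilde Z_{n+1}(x,0)$; the last column of the Pfaffian then has entries $Z_1(x_i)$. The Pfaffian is antisymmetric in the $x_i$, and its poles at $x_i+x_j=0$ are cancelled by the prefactor. Its remaining poles are simple and lie on $\Delta_n=0$. Also $\tilde Z_n$ stays bounded as one variable tends to infinity. This gives (a).

As $x_2\to-x_1$, only the terms that pair $1$ with $2$ survive. In that limit $Z_2(x_1,x_2)=1$, and $(x_1+x_j)(x_2+x_j)=(x_1-x_j)(x_2-x_j)$ for $j\ge3$. This gives (c). Property (b) holds by definition for even $n$. For odd $n$ it follows from (a) and (c) for $\tilde Z_{n+1}$, with two variables equal to $0$. Finally (d) follows from \eqref{Z2} and Schur's identity $\pf\big(\frac{x_i-x_j}{x_i+x_j}\big)=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}$.
\end{proof}

\subsection{Reduction to a determinant}

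Let $n$ be even and let the $x_i$ be distinct and positive. By Proposition~\ref{p:pf} and Schur's identity, $Z_n^2$ is a ratio of determinants of antisymmetric matrices of even size. Such a determinant is unchanged when a matrix $vv^T$ is added. Add $Z_1(x_i)Z_1(x_j)$ to the entries of the numerator and $1$ to those of the denominator. Use the identities
\[
\frac{x-y}{(x+y)(1+x+y)}=\frac{2x}{x+y}-\frac{2x+1}{1+x+y},
\]
\[
(a+sx)(a+sy)-\beta xy=(x+a)(y+a)+2a\omega(x+y),
\]
and divide row $i$ of both matrices by $2x_i$. This gives
\begin{equation}\label{M}
Z_n^2=\frac{\det\big(M(x_i,x_j)\big)}{\det\big(\frac1{x_i+x_j}\big)},\qquad
M(x,y)=\frac1{x+y}+\frac1{(x+a)(y+a)}\Big(2a\omega+\frac{\beta\,(x+\frac12)\,y}{1+x+y}\Big).
\end{equation}

On $L^2(\R_+)$ define $Bf(u)=\E[f(u+\cE)]$ and $A=\frac\gamma2I+(1-\frac\gamma2)B$, so that $T=A^*GB$. The operators $B$ and $G$ are contractions by Schur's test. Moreover
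\begin{equation}\label{Gsum}
G=\sum_{k\ge0}\pi_k\otimes\pi_k,\qquad \pi_k(u)=e^{-u}u^k/k!.
\end{equation}
For $f_x(u)=e^{-u/x}$ we find
\[
Af_x=\frac{x+\frac12}{x+a}f_x,\qquad Bf_y=\frac y{y+a}f_y,\qquad \langle h,f_x\rangle=\frac{\sqrt a\,x}{x+a},
\]
\[
\langle f_x,f_y\rangle=\frac{xy}{x+y},\qquad \langle f_x,Gf_y\rangle=\frac{xy}{1+x+y}.
\]
Therefore
\begin{equation}\label{form}
\langle f_x,(I+X)f_y\rangle=xy\,M(x,y).
\end{equation}
So \eqref{M} says that $Z_n^2$ is the determinant of the compression of $I+X$ to the span of the $f_{x_i}$.

\subsection{Continuous time}\label{s:cont}

Fix $t$ and let every $x_i$ tend to $\epsilon=t/(2n)$. Taking divided differences of the $f_{x_i}$, we get
\begin{equation}\label{disc}
Z_n(\epsilon,\dots,\epsilon)^2=\Det(I+\Pi_nX\Pi_n),
\end{equation}
where $\Pi_n$ is the orthogonal projection onto the span of $u^je^{-u/\epsilon}$, $0\le j<n$.

For large $n$ the operators $R_j(2\epsilon)$ and $K(\epsilon)$ are Markov. Thus $Z_n(\epsilon,\dots,\epsilon)=\E[(1+\omega)^{N^{(n)}}]$, where $N^{(n)}$ is the number of particles after $n$ random sweeps. Sites $m,m+1,\dots$ are empty before sweep $m$, so we may let every sweep act on all bonds.

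Mark each exchange and each use of $D$ in sweep $m$ at time $mt/n$. The marks converge in law to independent Poisson processes, of rate $1$ on each bond and rate $\gamma$ at the boundary. In the limit some bond almost surely carries no mark, and $N_t$ is determined by the order of the finitely many marks to its left. Hence $N^{(n)}\to N_t$ in law. Since $N^{(n)}$ is dominated by a Binomial$(n,\gamma t/n)$ variable, $Z_n(\epsilon,\dots,\epsilon)\to F_t(\omega)$ locally uniformly in $\C$.

Let $P_t$ be multiplication by $\mathbf 1_{[0,t]}$. The right side of \eqref{disc} is handled by three facts.

First, $\Pi_n\to P_t$ strongly. The Laplace transform identifies $L^2(\R_+)$ with the Hardy space $H^2$. It turns $I-\Pi_n$ and $I-P_t$ into the projections onto $\Theta H^2$, for $\Theta(z)=\big(\frac{1-\epsilon z}{1+\epsilon z}\big)^n$ and $\Theta(z)=e^{-tz}$ respectively. Such a projection equals $\Theta\mathcal P\bar\Theta$, with $\mathcal P$ the Riesz projection. The first function converges boundedly to the second on the imaginary axis.

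Second, $XP_{2t}$ is trace class. Indeed $BP_{2t}=P_{2t}BP_{2t}$, and $\sum_k\|\pi_k\|\,\|P_{2t}\pi_k\|<\infty$ in \eqref{Gsum}.

Third, $(I-P_{2t})\Pi_n\to0$ in trace norm. In the variable $y=2u/\epsilon$, the range of $\Pi_n$ has the orthonormal basis $e^{-y/2}L_j(y)$, $j<n$, where $L_j$ are the Laguerre polynomials. Cauchy's estimate on $|z|=\frac12$, applied to $\sum_jL_j(y)z^j=(1-z)^{-1}e^{-yz/(1-z)}$, gives $|L_j(y)|\le2^{j+1}e^{y/3}$. So each of the $n$ basis functions has squared norm at most $3(4e^{-8/3})^n$ on $\{u\ge2t\}=\{y\ge8n\}$.

Together these show that $\Pi_nX\Pi_n\to P_tXP_t$ in trace norm. Letting $n\to\infty$ through even integers in \eqref{disc} proves Theorem~\ref{t:exact}. \qed

\medskip
The same approximation locates the zeros of $F_t$.

\begin{lemma}\label{l:zeros}
$F_t$ is a locally uniform limit of finite products $\prod_j(1+p_j\omega)$ with $p_j\in[0,1]$. It has no zeros in $\Omega$. On each compact subset of $\Omega$ we have $|\log F_t|\le C(1+\sqrt t)$, with $C$ independent of $\gamma$ and $t$.
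\end{lemma}

\begin{proof}
Call a law on $\{0,1\}^n$ stable if $\E[\prod_iz_i^{\eta(i)}]\neq0$ whenever all $\operatorname{Im}z_i>0$. Theorem 4.20 of \cite{BBL} states that exchanging two coordinates with a fixed probability preserves stability. Adjoining an occupied site also preserves it, and so does forgetting a site, by Hurwitz's theorem. The operator $K(\epsilon)$ is a composition of these three operations. Hence $\E[z^{N^{(n)}}]$ has only real zeros, which gives the product form, with $\sum_jp_j=\E[N^{(n)}]$.

On a compact subset of $\Omega$ we have $|\log(1+p\omega)|\le Cp$ for all $p\in[0,1]$. By Montel's theorem $F_t$ has an analytic logarithm, bounded there by $C\,\E[N_t]$. An initial variable can be discarded only after reaching site $1$, and until then it performs a simple random walk. Summing over starting sites and using Doob's inequality gives $\E[N_t]\le1+2\sqrt{2t}$.
\end{proof}

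\section{The proof of Theorem \ref{t:main}}\label{s:main}

In this section $\gamma$ is fixed, constants may depend on it, and $L=\sqrt t$. We identify the first two terms for small real $\omega$, show that a full expansion exists on a small disc, and then extend it to $\Omega$.

\subsection{Operator manipulation}

The first step replaces $X$ by $\beta G$, at an explicit cost.

\begin{proposition}\label{p:ratio}
For real $\omega>-\frac12$,
\[
\lim_{t\to\infty}\frac{\Det_{[0,t]}(I+X)}{\Det_{[0,t]}(I+\beta G)}=\frac{\sqrt{1+2\omega}}{(1+\omega)^{2a}}.
\]
\end{proposition}

\begin{proof}
Let $e_x(\sigma)=e^{-x\sigma}$. The families $(f_x)_{x>0}$ and $(xe_x)_{x>0}$ are total in $L^2(\R_+)$ and have the same inner products. So $Uf_x=xe_x$ defines a real unitary operator $U$. The formula for $\langle f_x,Gf_y\rangle$ shows that $UGU^*$ is multiplication by $e^{-\sigma}$. Put
\[
q(\sigma)=\sqrt{1+\beta e^{-\sigma}},\qquad v_2=a\Big(\frac1q-1\Big),\qquad v_1=v_2-\frac{q'}q,\qquad Vf(\sigma)=\int_\sigma^\infty e^{-a(\sigma'-\sigma)}f(\sigma')\,d\sigma',
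\]
and $V_i=q\,v_iVq^{-1}$. The functions $v_i$, $v_i'$ and $q'$ decay exponentially. In particular the $V_i$ are Hilbert--Schmidt Volterra operators. We claim that
\begin{equation}\label{fact}
U(I+X)U^*=q\,(I+V_1^*)(I+V_2)\,q.
\end{equation}
Since $Ve_y=e_y/(y+a)$, we have
\[
(I+V_1)qe_x=\frac{a+qx-q'}{x+a}\,e_x,\qquad (I+V_2)qe_y=\frac{a+qy}{y+a}\,e_y.
\]
Using $2qq'=-\beta e^{-\sigma}$ and $q(0)=s$,
\[
\int_0^\infty(a+qx-q')(a+qy)e^{-(x+y)\sigma}d\sigma=\frac{a^2+xy}{x+y}+as+\frac{\beta(x+\frac12)y}{1+x+y}=(x+a)(y+a)M(x,y).
\]
With \eqref{form}, this proves \eqref{fact}.

Let $Y=V_1^*+V_2+V_1^*V_2$, and let $H_t$ be the orthogonal projection onto $qUL^2[0,t]$. Then $H_t\to I$ strongly. Since $U(I+\beta G)U^*=q^2$, the operator $P_tU^*qYqUP_t=P_t(X-\beta G)P_t$ is trace class, and the ratio in the proposition equals
\[
\Det(I+H_tYH_t)=\Det_2(I+H_tYH_t)\,\exp\Tr(H_tYH_t).
\]
Here $\Det_2$ is the regularised determinant \cite[Chapter 9]{Simon}. It is continuous in the Hilbert--Schmidt norm, and $\Det_2(I+V_1^*)=\Det_2(I+V_2)=1$ because Volterra operators have no non-zero eigenvalues. The first factor therefore tends to $\Det_2(I+Y)=\exp(-\Tr V_1^*V_2)$.

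The operators are real, so $\Tr(H_tYH_t)=\frac12\Tr(H_t(Y+Y^*)H_t)$. We check that $V_i+V_i^*$ is trace class. For integrable $f$, the operators $VfV$ and $VfV^*$ are products of two Hilbert--Schmidt operators. Also $Vf-fV=Vf'V$ for smooth bounded $f$ with bounded derivative, and $V+V^*=2aVV^*$. Hence, modulo the trace class,
\[
V_i+V_i^*\equiv v_i(V+V^*)=2a\,v_iVV^*\equiv2a\,Vv_iV^*\equiv0.
\]
The kernel of $V_i+V_i^*$ is continuous and equals $v_i$ on the diagonal. Therefore
\[
\Tr(H_tYH_t)\to\Tr V_1^*V_2+\frac12\int_0^\infty(v_1+v_2)\,d\sigma.
\]
Finally $1/q-1=2q'/(1+q)$, so the last term equals $-2a\log(1+\omega)+\frac12\log s$.
\end{proof}

\subsection{Probabilistic representation}

For a kernel $\mathcal K$ write $k_{\mathcal K}(r,r')=2\sqrt{rr'}\,\mathcal K(r^2,r'^2)$. Then $\mathcal K$ on $L^2[0,t]$ is unitarily equivalent to $k_{\mathcal K}$ on $L^2[0,L]$. Let $\varphi(y)=\pi^{-1/2}e^{-y^2}$. The following estimates are proved in Section~\ref{s:kernel}.

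\begin{lemma}\label{l:kernel}
\begin{enumerate}
\item[(i)] Each of $k_G$, $k_T$ and $k_{h\otimes h}$ is bounded in modulus by $Ce^{-2|r-r'|}$. Also $G(u,v)\le Cv^{-1/2}$, and $k_G(L+y,L+y')\to\varphi(y-y')$ locally uniformly as $L\to\infty$.
\item[(ii)] There are polynomials $p_0=1,p_1,p_2,\dots$, with $|p_j(y,y')|\le C_j(1+y+y')^{2j}$ for $y,y'\ge0$, such that for every $N$
\[
k_T(L-y,L-y')=\varphi(y-y')\sum_{j<2N}p_j(y,y')L^{-j}+O(L^{-N}),
\]
uniformly in $0\le y,y'\le L^{1/4}$.
\end{enumerate}
\end{lemma}

We now apply Kac's method to $G$. The outcome is a special case of the Szeg\H o theorem for Bessel operators \cite{BE}. The $n$ step kernel of the planar walk is $G^n(u,v)=n^{-1}G(u/n,v/n)$, so
\[
\Tr(P_tG^nP_t)=\int_0^{t/n}e^{-2u}I_0(2u)\,du=\frac tn\,e^{-2t/n}(I_0+I_1)(2t/n)=\frac L{\sqrt{\pi n}}+o(1).
\]
The error here is bounded uniformly in $n$ and $t$.

The difference $\Tr(P_tG^nP_t)-\Tr\big((P_tGP_t)^n\big)$ is the total $k_G$-weight of the $n$ step loops that start from a point $L-y\in[0,L]$ and visit $(L,\infty)$. By Lemma~\ref{l:kernel}(i), the weight for a given $y$ is at most $C^ne^{-y}$. Let $(\xi_j)$ be a random walk from $0$ with step density $\varphi$. By dominated convergence, the difference tends to
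\[
\E\Big[\delta_0(\xi_n)\max_{j\le n}\xi_j\Big]
=\frac n2\sum_{j=1}^{n-1}\int_0^\infty y\,\frac{\varphi^{*j}(y)\,\varphi^{*(n-j)}(y)}{j(n-j)}\,dy
=\frac1{4\pi}\sum_{j=1}^{n-1}\frac1{\sqrt{j(n-j)}}.
\]
The first equality is Kac's formula for a symmetric continuous step density; see \cite{Kac} or \cite[Section 4.3.1]{FTZ}.

For small $\beta$ we may pass to the limit term by term in
\[
\log\Det_{[0,t]}(I+\beta G)=-\sum_{n\ge1}\frac{(-\beta)^n}n\Tr\big((P_tGP_t)^n\big).
\]
With Theorem~\ref{t:exact} and Proposition~\ref{p:ratio}, this gives $\log F_t=\mu L+\kappa_0+o(1)$ for small real $\omega$, where
\begin{equation}\label{small}
\mu=-\frac{\Li_{3/2}(-\beta)}{2\sqrt\pi},\qquad
\kappa_0=\log\frac{(1+2\omega)^{1/4}}{(1+\omega)^{a}}+\frac1{8\pi}\sum_{i,j\ge1}\frac{(-\beta)^{i+j}}{(i+j)\sqrt{ij}}
\end{equation}
and $\Li_\nu(z)=\sum_{n\ge1}z^nn^{-\nu}$. Expanding the logarithm in \eqref{m} shows that $\mu=m(\infty,\cdot)$ for these $\omega$. Since $\mu'=-\frac{4s}{\beta}\,\frac{\Li_{1/2}(-\beta)}{2\sqrt\pi}$, differentiating \eqref{small} gives
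\begin{equation}\label{ode}
\kappa_0'(\omega)=-\frac a{1+\omega}+\frac{1+\omega(1+\omega)\mu'(\omega)^2}{2(1+2\omega)},\qquad\kappa_0(0)=0.
\end{equation}

\subsection{Asymptotics}

\subsubsection{Asymptotics for small $\omega$}

We need an expansion to all orders on a disc that does not shrink with the order. Accordingly, $C$ now denotes constants independent of both $n$ and $N$. Differentiating the trace series in $L$ roots each loop at the endpoint. For small complex $\omega$,
\begin{equation}\label{loops}
2\,\frac{d}{dL}\log F_{L^2}(\omega)=\sum_{n\ge1}(-1)^{n+1}\ell_n,\qquad
\ell_n=\int_{[0,L]^{n-1}}\prod_{i=1}^nk_X(L-y_{i-1},L-y_i)\,dy,
\end{equation}
where $y_0=y_n=0$. Term by term differentiation is justified by the bound $|\ell_n|\le(C|\omega|)^n$ from Lemma~\ref{l:kernel}(i).

Fix $N$ and take $L$ large. Let $\bar y=1+\max_iy_i$, so that $\bar y\le1+\sum_i|y_i-y_{i-1}|$. By Lemma~\ref{l:kernel}(i), restricting all $y_i$ to $[0,L^{1/4}]$ changes $\ell_n$ by at most $(C|\omega|)^ne^{-L^{1/4}}$. On this range $k_{h\otimes h}$ is smaller than any power of $L$.

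Put $\Psi_z(y,y')=\sum_{j<2N}p_j(y,y')z^j$. There is $c_N>0$ such that $|\Psi_z(y_{i-1},y_i)|\le2$ for complex $|z|\le c_N/\bar y^2$. On the restricted range this includes $|z|\le2/L$, once $L$ is large.

Replace the factors $k_X$ by $\beta\varphi\Psi_{1/L}$, one at a time. At each replacement, one link of the loop carries an error $O_N(|\omega|L^{-N})$, by Lemma~\ref{l:kernel}(ii). The other links form two chains attached at $0$, and integrate to at most $(C|\omega|)^{n-1}$. The total error is thus $O_N((C|\omega|)^nL^{-N})$.

Let $q_{n,j}(y)$ be the coefficient of $z^j$ in $\prod_i\Psi_z(y_{i-1},y_i)$. For $j<2N$ it does not depend on $N$. Cauchy's estimate gives $|q_{n,j}|\le2^n(\bar y^2/c_N)^j$. Hence at $z=1/L$ the terms with $j\ge2N$ sum to $O_N(2^nL^{-N})$ on the restricted range. Since
\[
\int_{\R_+^{n-1}}e^{\bar y}\prod_{i=1}^n\varphi(y_i-y_{i-1})\,dy\le C^n,
\]
the restriction can be lifted from the remaining terms at the same cost. We arrive at
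\[
\ell_n=\beta^n\sum_{j<2N}L^{-j}\int_{\R_+^{n-1}}q_{n,j}(y)\prod_{i=1}^n\varphi(y_i-y_{i-1})\,dy+O_N\big((C|\omega|)^nL^{-N}\big),
\]
where each integral is $O_N(C^n)$.

Sum over $n$ in \eqref{loops} and integrate in $L$. On a closed disc $\mathbb D$ about $0$, the same for all $N$, this yields a uniform expansion of $\log F_{L^2}$ in the functions $L,\log L,1,L^{-1},L^{-2},\dots$, with analytic coefficients. By \eqref{small}, the coefficient of $\log L$ vanishes, and those of $L$ and $1$ are $\mu$ and $\kappa_0$.

\subsubsection{Asymptotics for all $\omega$}

The next two lemmas are proved in Section~\ref{s:further}.

\begin{lemma}\label{l:prop}
Let $(f_L)_{L\ge1}$ be analytic functions on a domain $\Omega$, with $f_L=O(L)$ locally uniformly. Suppose that on a closed disc $\mathbb D\subset\Omega$, for every $N$,
\[
f_L=\sum_{j=-1}^{N-1}c_jL^{-j}+O(L^{-N})
\]
uniformly. Then each $c_j$ extends analytically to $\Omega$, and the expansions hold locally uniformly in $\Omega$.
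\end{lemma}

\begin{lemma}\label{l:an}
For each $b\in(0,\infty]$, the function $m(b,\cdot)$ is real analytic on $(-1,\infty)$. So is $\int_{g'}^gm(b,\cdot)\,db$ for $0<g'<g<\infty$.
\end{lemma}

By Lemma~\ref{l:zeros} we may apply Lemma~\ref{l:prop} to $f_L=\log F_{L^2}$. This gives the expansion throughout $\Omega$. The identity $\mu=m(\infty,\cdot)$ extends from a neighbourhood of $0$ to $(-1,\infty)$ by Lemma~\ref{l:an}, which proves (i) and (ii). Since $\mu$ and $\kappa_0$ are analytic in $\Omega$, equation \eqref{ode} also extends, which proves (iii). \qed

\section{The proof of Theorem \ref{t:slow}}\label{s:slow}

Again let $L=\sqrt t$. By Lemma~\ref{l:zeros} and Vitali's theorem, convergence of $L^{-1}\log F_t$ follows from that of its Taylor coefficients at $0$. For $\gamma\le2$ we have $\|T\|\le1$, and $h\otimes h$ has trace norm $\frac12$. So the rank one term in Theorem~\ref{t:exact} contributes $O(1)$ to each coefficient of $\log F_t$. It remains to find the limit of $L^{-1}\Tr T_t^n$ for fixed $n$, where $T_t=P_tTP_t$.

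For $\gamma\le2$, the kernel $T$ is the transition density of a killed Markov chain $(u_j)$. A step has three parts. With probability $1-\frac\gamma2$ the chain first jumps down by $\cE$, and is killed if it becomes negative. It then makes a $G$ step, and finally jumps up by $\cE'$. With $v=(xL)^2$,
\begin{equation}\label{chain}
\frac1L\Tr T_t^n=\int_0^1\E_{v}\big[2xL\,T(u_{n-1},v);\ u_1,\dots,u_{n-1}\in[0,t]\big]\,dx.
\end{equation}

We use the bound $G(u,v)\le Cv^{-1/2}$, which does not involve $\gamma$. In \eqref{T}, the event $\cE'\le v/2$ contributes at most $C$ to $\sqrt v\,T(u,v)$. Its complement contributes at most $C\gamma ve^{-\gamma v/2}$. So the integrand in \eqref{chain} is uniformly bounded. For fixed $x\in(0,1)$ we have $\gamma v\to\infty$, and the second contribution vanishes in the limit.

Fix such an $x$. In the coordinate $\sqrt u-xL$, a $G$ step converges in law to a step with density $\varphi$. The exponential jumps converge to exponential variables of rate $2gx$, or to zero if $g=\infty$. If $g<\infty$ then $\gamma\to0$, so the downward jump is made with probability tending to one. The chain therefore converges to a random walk whose step density $\psi_x$ has Fourier transform
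\[
\hat\psi_x(k)=\frac{e^{-k^2/4}}{1+k^2/(2gx)^2}.
\]
By Lemma~\ref{l:kernel}(i) and bounded convergence, $2xL\,T((xL+y)^2,v)\to\psi_x(y)$ locally uniformly in $y$. The constraint in \eqref{chain} holds with probability tending to one. Hence
\[
\frac1L\Tr T_t^n\to\int_0^1\psi_x^{*n}(0)\,dx=\int_0^1\frac1\pi\int_\R\Big(\frac{e^{-k^2}}{1+k^2/(gx)^2}\Big)^ndk\,dx.
\]
This proves the convergence in $\Omega$, and the formula for $\mu_g$ when $\omega$ is small. In particular $\mu_\infty=\mu$, which settles the case $g=\infty$.

For $0<g'<g<\infty$ we have $g\mu_g-g'\mu_{g'}=\int_{g'}^gm(b,\cdot)\,db$ near $0$. By Lemma~\ref{l:an} this holds on $(-1,\infty)$. For fixed $\omega$, the function $m(b,\omega)$ is bounded on $0<b\le g$, and $\mu_{g'}(\omega)$ is bounded by Lemma~\ref{l:zeros}. Letting $g'\to0$ completes the proof. \qed

\section{Further proofs}\label{s:further}

\subsection{Proof of the kernel estimates (Lemma \ref{l:kernel})}\label{s:kernel}

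We have $G(r^2,r'^2)=e^{-(r-r')^2}e^{-z}I_0(z)$ with $z=2rr'$. Hankel's expansion states that
\begin{equation}\label{hankel}
e^{-z}I_0(z)=(2\pi z)^{-1/2}\Big(\sum_{j<N}b_jz^{-j}+O(z^{-N})\Big)\quad\text{as }z\to\infty,\qquad b_0=1.
\end{equation}
This gives the limit of $k_G$, and also $e^{-z}I_0(z)\le C(1+z)^{-1/2}$. Since $(1+r)(1+r')\le2(1+rr')+|r-r'|$, we obtain
\[
G(r^2,r'^2)\le\frac{Ce^{-2|r-r'|}}{\sqrt{(1+r)(1+r')}}.
\]
The bounds on $k_G$ and $G$ follow. If $\cE\le r^2$ then $\tilde r=\sqrt{r^2-\cE}$ lies in $[r-\sqrt\cE,r]$, and similarly for $\tilde r'=\sqrt{r'^2-\cE'}$. Thus
\begin{equation}\label{maj}
2\sqrt{rr'}\,G(r^2-\cE,r'^2-\cE')\le Ce^{-2|r-r'|}\,e^{3\sqrt\cE+3\sqrt{\cE'}}.
\end{equation}
Taking expectations bounds $k_T$; the first term of \eqref{T} is the case $\cE=0$. The bound on $k_{h\otimes h}$ is immediate. This proves (i).

For (ii) put $r=L-y$, $r'=L-y'$ and $\epsilon=1/L$. By \eqref{maj} we may assume $\cE,\cE'\le L^{1/4}$, at a cost smaller than any power of $L$. Then $\tilde r=r-\delta$ and $\tilde r'=r'-\delta'$, where
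\[
\delta=\frac{\epsilon\,\cE}{1-\epsilon y+\sqrt{(1-\epsilon y)^2-\epsilon^2\cE}}
\]
and $\delta'$ is defined likewise. By \eqref{hankel}, the left side of \eqref{maj} equals $\varphi(y-y')\,\Gamma(\epsilon)+O(L^{-2N})$, where
\[
\Gamma(\epsilon)=\Big(\frac{rr'}{\tilde r\tilde r'}\Big)^{1/2}e^{-2(y-y')(\delta-\delta')-(\delta-\delta')^2}\sum_{j<N}b_j(2\tilde r\tilde r')^{-j}.
\]
Let $w=1+y+y'+\cE+\cE'$. Since $\epsilon r=1-\epsilon y$ and $\epsilon\tilde r=1-\epsilon y-\epsilon\delta$, the function $\Gamma$ is analytic and bounded by $C_N$ for complex $|\epsilon|\le1/(10w^2)$, with $\Gamma(0)=1$. Its Taylor coefficient of order $j<2N$ is a polynomial in $y,y',\cE,\cE'$ that does not depend on $N$ and is $O(w^{2j})$. The remainder after these terms is $O((w^2/L)^{2N})=O(L^{-N})$. Taking expectations as in \eqref{T}, and removing the truncation from the polynomial moments, proves (ii). \qed

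\subsection{Proof that expansions propagate (Lemma \ref{l:prop})}

The idea is Richardson extrapolation. Let $\mathcal U$ be a domain containing $\mathbb D$, with compact closure in $\Omega$, and fix an integer $J\ge0$. Define
\[
(\mathcal Sf)_L=f_{2L},\qquad \mathcal R_N=\prod_{j=-1}^{N-1}(\mathcal S-2^{-j}).
\]
Then $\mathcal R_Nf$ is $O(L^{-N})$ on $\mathbb D$ and $O(L)$ on compact subsets of $\Omega$. By the two-constants theorem there is $\theta\in(0,1)$, independent of $N$, such that $\mathcal R_Nf=O(L^{1-\theta(N+1)})$ on $\mathcal U$.

Let $\mathcal H$ be the space of families $(g_L)_{L\ge1}$ that are analytic and uniformly $O(L^{-J-1/2})$ on $\mathcal U$. Fix $N>J$ so large that $\mathcal R_Nf\in\mathcal H$. Each factor $\mathcal S-c$, with $c=2^{-j}$, maps $\mathcal H$ onto itself. Indeed a preimage of $g$ is
\[
-\sum_{i\ge0}c^{-i-1}g_{2^iL}\quad\text{if }j\le J,\qquad\qquad \sum_{1\le i\le\log_2L}c^{\,i-1}g_{L/2^i}\quad\text{if }j>J.
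\]
So there is $\tilde f\in\mathcal H$ with $\mathcal R_N(f-\tilde f)=0$. Solving this linear recurrence gives
\[
f_L-\tilde f_L=\sum_{j=-1}^{N-1}c_{j,L}\,L^{-j},\qquad c_{j,2L}=c_{j,L}.
\]
For $1\le L<2$, the $c_{j,L}$ are linear combinations, with bounded coefficients, of the functions $(f-\tilde f)_{2^iL}$ for $0\le i\le N$. They are therefore analytic and uniformly bounded on $\mathcal U$.

Comparing with the hypothesis along $L,2L,4L,\dots$ shows that $c_{j,L}=c_j$ on $\mathbb D$ for $j\le J$. By the identity theorem, these $c_{j,L}$ do not depend on $L$ anywhere in $\mathcal U$, and they continue the $c_j$. Thus $f_L=\sum_{j\le J}c_jL^{-j}+O(L^{-J-1/2})$ on $\mathcal U$. Since $J$ and $\mathcal U$ are arbitrary, the lemma follows. \qed

\subsection{Regularity at $\omega=-\frac12$ (Lemma \ref{l:an})}

For $\omega\ne-\frac12$ we have $\beta>-1$, and $\vartheta$ is a simple root, so analyticity is clear. Near $s=0$ write
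\[
1+\frac{\beta e^{-k^2}}{1+k^2/b^2}=\frac{\chi(k^2)+s^2}{\chi(k^2)+1},\qquad \chi(z)=e^z(1+z/b^2)-1.
\]
The function $\chi$ is positive on $(0,\infty)$ and has a simple zero at $0$. So $\chi(-\phi^2)=-s^2$ has an odd analytic solution $\phi(s)$ with $\phi'(0)>0$, and $\phi=-\vartheta$ for $s<0$. Define $H$ by
\[
\frac{\chi(k^2)+s^2}{\chi(k^2)+1}=\frac{k^2+\phi(s)^2}{k^2+1}\,H(k,s).
\]
Then $H(\cdot,0)$ is bounded below by a positive constant. For $s$ in a small complex disc, $\log H(k,s)$ is analytic in $s$ and is $O((1+k^2)^{-1})$ uniformly in $k\in\R$. For real $s$,
\[
\frac1{2\pi}\int_\R\log\frac{k^2+\phi^2}{k^2+1}\,dk=|\phi|-1.
\]
The last term of \eqref{m} turns $|\phi|$ into $\phi$. Hence, on both sides of $s=0$,
\[
m(b,\omega)=\phi(s)-1+\frac1{2\pi}\int_\R\log H(k,s)\,dk,
\]
which is analytic. All discs and bounds can be chosen uniformly for $b$ in a compact subset of $(0,\infty)$, and this gives the second statement. \qed

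\end{document}
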